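# Quantization of the Lie bialgebras of punctured curves without associators

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Casimir tensor $\Omega$. Let $r(u)=\Omega/u+O(1)$ be a solution of the classical Yang–Baxter equation, and write $r(u,v)=r(u-v)$. Choose points $\mathbf z=(z_1,\dots,z_n)$ such that $r$ is regular at $(z_i,z_j)$ for $i\ne j$. These data define a Lie bialgebra $\mathfrak g(r)_{\mathbf z}$. A basis is given by the coefficients of $n$ $\mathfrak g$-valued power series $\tau_i(u)$, and

$$[\tau_i^{13}(u),\tau_j^{23}(v)]=[r^{12}(z_i+u,z_j+v),\,\tau_i^{13}(u)+\tau_j^{23}(v)],\qquad \delta\tau_i(u)=[\tau_i^{12}(u),\tau_i^{13}(u)].\tag{1}$$

It has a quantization by [EK1], but that construction needs a Lie associator. In [EK3], Etingof and Kazhdan set out to avoid the associator. They do so for Yang's r-matrix $\Omega/u$ and, in type $A$, for the elliptic r-matrices and their simplest trigonometric degenerations. We treat all $\mathfrak g$ and all $r$.

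Following [EK3], call a Hopf algebra $U$ *locally factored* if it has Hopf subalgebras $U_1,\dots,U_n$ such that $U_iU_j=U_jU_i$ and multiplication, in any order, identifies $\bigotimes U_i$ with $U$.

**Theorem A.** *For every $\mathfrak g$, $r$ and $\mathbf z$, the Lie bialgebra $\mathfrak g(r)_{\mathbf z}$ has a locally factored quantization whose construction and proof use no associator.*

1. *If $r$ is rational, it is formed from matrix coefficients of the Yangian, with coproduct twisted by an element $J$. This element is computed by a linear recursion which is never obstructed. Up to gauge transformation, it does not depend on the choices made in the recursion.*
2. *If $r$ is trigonometric, it is formed in the same way from a quantum loop algebra, and $J$ is an explicit finite product.*
3. *If $r$ is elliptic, it is the R-matrix algebra of [EK3], [EK4].*

The main new step is the rational case. There $r$ is a twist of Yang's r-matrix inside a finite-dimensional Lie subbialgebra $\mathfrak q\subset\mathfrak g[t]$. Instead of deforming the twist, we deform a module coalgebra over the quantum double of $\mathfrak q$. A grading and a symmetry $h\mapsto-h$ confine the obstructions to the orders $h$ and $h^2$, where they vanish by classical identities.

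We also remove a hypothesis from the general theory of [EK3]. Theorem 1.18 there quantizes a copseudotriangular structure $\beta$ by a weak structure $B$. Only for left-nondegenerate $\beta$ is it shown that $B$ is a genuine structure and that it describes the quantization with several punctures (Proposition 1.22).

**Theorem B.** *Both conclusions hold for arbitrary $\beta$. The form $B$ can be chosen to take values in the same ring of functions as $\beta$.*

The earlier work closest to Theorem A is the following.

- Every classical twist can be quantized [H], [EH], but the proofs rest on formality or on associators.
- For rational $r$, a construction without them is known when $r-\Omega/u$ is constant [Dr3], [SK]. Closed formulas exist in special cases, for example [KST], [L]. We know of no construction covering all of Stolin's solutions.
- For trigonometric $r$, our product formula is that of Etingof, Schedler and Schiffmann [ESS], who build on [JKOS]. They prove it in finite type and announce the Kac–Moody extension. Some affine cases for $\mathfrak{sl}_N$ are in [KPSST]. We include a short proof for all affine diagrams.

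We do not obtain a closed formula for the rational twist. Nor do we prove that the algebras of Theorem A are isomorphic to those given by the functor of [EK2].

Chapter 1 proves Theorem B, by a short deduction from [EH]. It is the only chapter that involves an associator, and the others do not depend on it. Chapter 2 recalls the classification of r-matrices and is not original. Chapter 3 quantizes the twists, and Chapter 4 proves Theorem A.

Tensor products over power series rings are completed throughout.

## 1. Degenerate copseudotriangular structures

### 1.1. Quantization of pairings

Let $k$ be a field of characteristic zero and $K$ a commutative $k$-algebra. Lie bialgebras are free $K$-modules with bracket $\mu$ and cobracket $\delta x=x'\otimes x''$. Coproducts are written $\Delta a=a_1\otimes a_2$.

A *pairing* of $\mathfrak a$ with $\mathfrak b$ is a bilinear form $\beta$ such that
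$$\beta([x,y],z)=\beta(x,z')\beta(y,z''),\qquad \beta(x,[z,y])=\beta(x',y)\beta(x'',z).\tag{1.1}$$
It defines a Lie bialgebra $\mathfrak a\bowtie_\beta\mathfrak b$ on the direct sum, with mixed bracket
$$[y,x]=\beta(x',y)x''+\beta(x,y')y'',\qquad x\in\mathfrak a,\ y\in\mathfrak b.\tag{1.2}$$
A pairing of Hopf algebras is a form $B\equiv\varepsilon\otimes\varepsilon \bmod h$ such that $B(1,\cdot)=\varepsilon$, $B(\cdot,1)=\varepsilon$, and
$$B(a\tilde a,b)=B(a,b_1)B(\tilde a,b_2),\qquad B(a,\tilde bb)=B(a_1,b)B(a_2,\tilde b).\tag{1.3}$$
The analogue of (1.2) is
$$B(a_1,b_1)\,a_2b_2=b_1a_1\,B(a_2,b_2).\tag{1.4}$$

Let $U_h$ be the functor of [EK2]. The $h$-formal group of $U_h(\mathfrak c)$ is $A(\mathfrak c)=\prod_jS^j\mathfrak c[[h]]$. Its operations are *universal*, that is, series of acyclic expressions in $h\mu$ and $\delta$.

A *cotwist* of $\mathfrak c$ is a skew form $\gamma$ such that
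$$\sum_{\rm cyc}\big(\gamma([x,y],z)-\gamma(x,z')\gamma(y,z'')\big)=0.$$
It defines a Lie bialgebra $\mathfrak c_\gamma$ with the same cobracket and with bracket $[x,y]-\gamma(x',y)x''-\gamma(x,y')y''$.

**Proposition 1.1** ([EH], Proposition 5.2). *There are a bilinear form $\sigma$ on $A(\mathfrak c)$ and a linear automorphism $i$ of $A(\mathfrak c)$, universal in $h\mu,\delta,h\gamma$, with these properties.*

- *The form $\sigma$ is a normalized 2-cocycle, and $\sigma(y,x)-\sigma(x,y)\equiv h\gamma(x,y)\bmod h^2$ for $x,y\in\mathfrak c$.*
- *The map $i$ is a Hopf isomorphism from $A(\mathfrak c)$, with the product $a\cdot b=\sigma(a_1,b_1)a_2b_2\sigma^{-1}(a_3,b_3)$, onto $A(\mathfrak c_\gamma)$.*
- *For $\gamma=0$ one has $\sigma=\varepsilon\otimes\varepsilon$ and $i=1$.*

The result in [EH] concerns twists and holds for every quantization functor. We have applied it to the transpose of $U_h$ and reversed the arrows. The last property is arranged by composing $(\sigma,i)$ with the inverse of its value at $\gamma=0$.

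**Proposition 1.2.** *Every pairing $\beta$ determines a pairing $B$ of $A(\mathfrak a)$ with $A(\mathfrak b)$, universal in $h\mu,\delta,h\beta$, with $B\equiv h\beta\bmod h^2$ on $\mathfrak a\otimes\mathfrak b$. Relation (1.4) holds in $A(\mathfrak a\bowtie_\beta\mathfrak b)$.*

*Proof.* Extend $\beta$ to a skew form $\gamma$ on $\mathfrak c=\mathfrak a\oplus\mathfrak b$ which vanishes on each summand. By (1.1) it is a cotwist, and $\mathfrak c_\gamma=\mathfrak a\bowtie_\beta\mathfrak b$. By universality, $\sigma$ and $i$ are trivial on $A(\mathfrak a)$ and on $A(\mathfrak b)$.

These two subalgebras commute in $A(\mathfrak c)$. Indeed, the coproduct followed by the two projections is an algebra isomorphism $A(\mathfrak c)\to A(\mathfrak a)\otimes A(\mathfrak b)$.

For $a\in A(\mathfrak a)$ and $b\in A(\mathfrak b)$ put $B(a,b)=\sigma(b_1,a_1)\sigma^{-1}(a_2,b_2)$. The product $p\circ q=\sigma(p_1,q_1)p_2q_2$ on $A(\mathfrak c)$ is associative and agrees with the given product on each subalgebra. Since $ab=ba$,
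$$b\circ a=B(a_1,b_1)\,a_2\circ b_2 .$$
The map $a\otimes b\mapsto a\circ b$ is bijective, because it is so modulo $h$. Reorder $b\circ a\circ\tilde a$ in two ways, invert this map, and apply $\varepsilon\otimes\varepsilon$. This gives the first identity (1.3). The product $\tilde b\circ b\circ a$ gives the second.

Finally, $p\cdot q=(p_1\circ q_1)\sigma^{-1}(p_2,q_2)$. Hence $b\cdot a=B(a_1,b_1)\,a_2\cdot b_2\,B^{-1}(a_3,b_3)$, which is (1.4). ∎

### 1.2. Proof of Theorem B

Let $\partial$ be a derivation of a Lie bialgebra $\mathfrak a$ over $k$, and put $A=A(\mathfrak a)$. Let $\beta(u)$ be a pairing of $\mathfrak a$ with itself, with values in a subalgebra $\mathcal O\subset k((u))$, such that
$$\beta(\partial x,y)=\tfrac{d}{du}\beta(x,y)=-\beta(x,\partial y).\tag{1.5}$$
The definitions of [EK3] can be put as follows.

- The form $\beta$ is a *weak $\partial$-copseudotriangular structure* if $\tilde\beta=\beta(u+v)\oplus\beta(v)$ is a pairing of $\mathfrak a\bowtie_{\beta(u)}\mathfrak a$ with $\mathfrak a$. This is equation (1.32) of [EK3].
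- It is a *$\partial$-copseudotriangular structure* if the map $f:\mathfrak a\bowtie_{\beta(u)}\mathfrak a\to\mathfrak a((u))$, $f(x,y)=e^{u\partial}x+y$, preserves brackets. This is (1.14) of [EK3].

For a pairing $B(u)$ on $A$ satisfying (1.5), the weak condition is the identity in the convolution algebra
$$B_{12}(u)B_{13}(u+v)B_{23}(v)=B_{23}(v)B_{13}(u+v)B_{12}(u).\tag{1.6}$$
The full condition is (1.4) in $A$, with $e^{u\partial}$ applied to $a_2$ on the left side and to $a_1$ on the right side.

Suppose that $\mathcal O$ is the ring of functions on an open subset of a one-dimensional group, and that this subset contains all $z_i-z_j$ with $i\neq j$. Then $\mathfrak a_{\mathbf z}$ is the sum of $n$ copies of $\mathfrak a$, joined by (1.2) with the forms $\beta(z_i-z_j)$, $i<j$. Likewise $A_{\mathbf z}$ is the product of $n$ copies of $A$, joined by (1.4).

**Theorem 1.3.** *Let $\beta$ be a weak $\partial$-copseudotriangular structure, and let $B$ be given by Proposition 1.2.*

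(i) *$B$ is a weak $\partial$-copseudotriangular structure with values in $\mathcal O[[h]]$, and it quantizes $\beta$.*

(ii) *If $\beta$ is $\partial$-copseudotriangular, so is $B$.*

(iii) *$A(\mathfrak a_{\mathbf z})=A_{\mathbf z}$. The same holds with formal variables in place of the $z_i$.*

*Proof.* (i) Each term of $B$ has the form $h^m\beta^{\otimes m}\circ(\phi\otimes\psi)$, where $\phi,\psi$ are expressions in $h\mu,\delta$. Hence $B$ has values in $\mathcal O[[h]]$. Since $\phi$ and $\psi$ commute with $\partial$, the Leibniz rule gives (1.5) for $B$.

Apply Proposition 1.2 to $\tilde\beta$ over $K=k[[u,v]][u^{-1},v^{-1},(u+v)^{-1}]$. The resulting pairing $\tilde B$ restricts to $B(u+v)$ and $B(v)$ on the two copies of $A$. Applying $\tilde B(\cdot,c)$ to (1.4) and using (1.3) gives (1.6).

(ii) Let $\mathfrak c=\mathfrak a\bowtie_{\beta(u)}\mathfrak a$ over $k((u))$. The maps $f^{\otimes p}:\mathfrak c^{\otimes p}\to\mathfrak a^{\otimes p}((u))$ intertwine brackets, cobrackets and permutations. They therefore intertwine all universal operations. We obtain an algebra homomorphism $A(\mathfrak c)\to\prod_jS^j\mathfrak a((u))[[h]]$, equal to $e^{u\partial}$ on the first copy of $A$ and to the identity on the second. Apply it to (1.4).

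(iii) By functoriality and Proposition 1.2, the $n$ copies of $A$ in $A(\mathfrak a_{\mathbf z})$ satisfy the defining relations of $A_{\mathbf z}$. The multiplication map $A^{\otimes n}\to A(\mathfrak a_{\mathbf z})$ is bijective, because it is so modulo $h$. The argument for formal variables is identical. ∎

**Remark.** For the canonical pairing of $\mathfrak a$ with its dual, Proposition 1.2 expresses the compatibility of $U_h$ with doubles, which is proved in [EG].

## 2. Classical r-matrices as twists

From now on the ground field is $\mathbb C$.

### 2.1. Twists and equivalence

A *classical twist* of a Lie bialgebra $\mathfrak p$ is an element $s\in\Lambda^2\mathfrak p$ such that
$$[s^{12},s^{13}]+[s^{12},s^{23}]+[s^{13},s^{23}]=\sum_{\rm cyc}(\delta\otimes1)s.$$
It defines a new cobracket $\delta(a)+[a\otimes1+1\otimes a,s]$. When $\delta(a)=[a\otimes1+1\otimes a,r_0]$ for an r-matrix $r_0$, the condition says that $r_0+s$ satisfies the Yang–Baxter equation.

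Formulas (1) make sense for r-matrices $r(u,v)$ which do not depend only on $u-v$. Let $\varphi$ be an entire function with values in $\operatorname{Aut}\mathfrak g$. Replacing $r$ by $(\varphi(u)\otimes\varphi(v))r$ gives an isomorphic Lie bialgebra, by the substitution $\tau_i(u)\mapsto\varphi(z_i+u)\tau_i(u)$. Rescaling $u$ or $r$ is also harmless, since we may rescale $h$. We call r-matrices related by these operations *equivalent*.

### 2.2. Normal forms

**Rational data.** Let $\eta\in\mathfrak g$ be semisimple, with the eigenvalues of $\operatorname{ad}\eta$ rational and contained in $[-1,1]$. Denote the eigenspaces by $\mathfrak g_j$. Give $\mathfrak g_jt^m$ the *weight* $j-m$. The part of $\mathfrak p=\mathfrak g[t]$ of nonnegative weight is
$$\mathfrak q_\eta=\mathfrak g_{\ge0}\oplus\mathfrak g_1t .$$
Its weights lie in $[0,1]$.

**Trigonometric data.** Let $\mathfrak p\subset\mathfrak g[x^{\pm1}]$, $x=e^u$, be the loop algebra twisted by a Coxeter automorphism of order $c$, inner or outer. It has a Cartan subalgebra $\mathfrak h\cong\mathfrak h^*$, affine simple roots $\alpha_i\in\mathfrak h$, and Chevalley generators $e_i,f_i$. Its standard r-matrix is
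$$r_0=\tfrac12\Omega_{\mathfrak h}+\sum_{\beta>0}e_\beta\otimes f_\beta ,$$
where $e_\beta,f_\beta$ run through dual bases of root vectors.

Let $T:\Pi_1\to\Pi_2$ be an isometry between proper subsets of the set of simple roots. Assume that $T$ is nilpotent, meaning that every orbit leaves $\Pi_1$. Extend $T$ to an endomorphism of the subalgebra generated by the $e_i$, with $Te_i=e_{Ti}$ for $\alpha_i\in\Pi_1$ and $Te_i=0$ otherwise. Put
$$s=s_0+\sum_{m\ge1}\sum_{\beta>0}\big(T^me_\beta\otimes f_\beta-f_\beta\otimes T^me_\beta\big),\tag{2.1}$$
where $s_0\in\Lambda^2\mathfrak h$ satisfies
$$(1\otimes(\alpha-T\alpha))s_0=\tfrac12(\alpha+T\alpha),\qquad\alpha\in\Pi_1.\tag{2.2}$$

**Proposition 2.1** (Belavin–Drinfeld, Stolin). *Every classical r-matrix is equivalent to one of the following:*

(a) *$\Omega/(u-v)+s$, with $s\in\Lambda^2\mathfrak q_\eta$ for some $\eta$;*

(b) *$r_0+s$, with $s$ as in (2.1), (2.2);*

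(c) *one of Belavin's elliptic r-matrices for $\mathfrak g=\mathfrak{sl}_N$.*

*Proof.* By [BD] (see also [AM]), $r$ is equivalent to (b), to (c), or to $\Omega/(u-v)+s$ with $s\in\Lambda^2\mathfrak g[t]$.

In the last case, view $s$ as a map $t^{-1}\mathfrak g[[t^{-1}]]\to\mathfrak g[t]$ by means of the residue form. Its graph is a Lagrangian subalgebra of $\mathfrak g((t^{-1}))$. Stolin's theorem [St1], [St2] says that, after a polynomial gauge transformation, this graph lies in the maximal order attached to a vertex of the extended Dynkin diagram. That order is the part of $\mathfrak g((t^{-1}))$ of nonnegative weight for a suitable $\eta$, and it contains $t^{-1}\mathfrak g[[t^{-1}]]$. So the image of $s$ lies in $\mathfrak q_\eta$. As $s$ is skew, $s\in\Lambda^2\mathfrak q_\eta$. ∎

## 3. Quantization of twists

### 3.1. Narrow Hopf algebras

A *twist* of a quantized universal enveloping (QUE) algebra $H$ is an element $J\equiv1\bmod h$ of $H\otimes H$ such that $(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1$ and
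$$(\Delta\otimes1)(J)\,J^{12}=(1\otimes\Delta)(J)\,J^{23}.\tag{3.1}$$
We write $H^J$ for the algebra $H$ with coproduct $J^{-1}\Delta J$. We say that $J$ *quantizes* $s$ if $J-J^{21}\equiv hs\bmod h^2$. In that case $H^J$ quantizes the cobracket twisted by $s$. A *gauge transformation* replaces $J$ by $\Delta(a)^{-1}J(a\otimes a)$ with $a\equiv1\bmod h$.

**Definition.** A QUE algebra $H$ with finite-dimensional quasiclassical limit $\mathfrak q$ is *narrow* if:

(a) the Hopf algebras $H/h^mH$ are compatibly $\mathbb Q$-graded, $h$ has weight $-1$, and all weights of $\mathfrak q$ lie in $[0,1]$;

(b) there is a weight-preserving algebra involution $\theta$ with $\theta(h)=-h$, $\theta\equiv1\bmod h$, and $(\theta\otimes\theta)\Delta=\Delta^{op}\theta$.

**Theorem 3.1.** *Let $H$ be narrow and let $s$ be any classical twist of $\mathfrak q$, not necessarily homogeneous. The recursion of Section 3.4 produces a twist $J$ of $H$ which quantizes $s$. Up to gauge transformation, $J$ does not depend on the choices made in the recursion.*

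The proof occupies Sections 3.2–3.4. It draws on three known ideas:

- the description of Poisson homogeneous spaces by Lagrangian subalgebras [Dr5];
- the extraction of a twist from a module coalgebra, as in [Se];
- the use of parity in $h$ to remove obstructions, as in [Dr4], [DS].

### 3.2. The double and a module coalgebra

Let $D\supset H$ be the quantum double, with R-matrix $\mathcal R$ ([Dr1], §13). It quantizes $\mathfrak d=\mathfrak q\oplus\mathfrak q^*$. We have $\mathcal R=1+hr_{\mathfrak d}+O(h^2)$, where $r_{\mathfrak d}=\sum q_p\otimes q^p$ for dual bases. Put $\Omega_{\mathfrak d}=r_{\mathfrak d}+r_{\mathfrak d}^{21}$.

The grading extends to $D$ so that $\mathcal R$ has weight $0$. If $q_p$ has weight $w$, then $q^p$ has weight $1-w$. Thus **all weights of $\mathfrak d$ lie in $[0,1]$**.

The pair $(D^{\rm cop},\mathcal R^{-1})$ is the double of $H^{\rm cop}$. Hence $\theta$ extends uniquely to an isomorphism $D\to D^{\rm cop}$ with $(\theta\otimes\theta)\mathcal R=\mathcal R^{-1}$. By uniqueness, the extension is a weight-preserving involution. Comparing the terms of order $h$ shows that it is the identity modulo $h$.

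Lift a homogeneous basis of $U(\mathfrak d)$ to homogeneous $\theta$-invariant elements of $D$. This identifies $D$ with $U(\mathfrak d)[[h]]$. The coefficients of $h^j$ in the product and coproduct raise weight by $j$. The product is even in $h$, and $\Delta_j^{op}=(-1)^j\Delta_j$. In particular, $\Delta^{op}=\mathcal R\Delta\mathcal R^{-1}$ gives
$$\Delta_1(x)=\tfrac12[\Delta_0(x),r_{\mathfrak d}].\tag{3.2}$$

Since $s$ is a twist,
$$\mathfrak l_1=\{\xi+(\xi\otimes1)s:\ \xi\in\mathfrak q^*\}$$
is a Lagrangian subalgebra of $\mathfrak d$ complementary to $\mathfrak q$. It need not be graded, so we homogenize it.

Let all weights lie in $\frac1e\mathbb Z$, and put $K=\mathbb C[\lambda]$ with $\lambda$ of weight $-1/e$. Choose a basis of $\mathfrak l_1$ whose lowest weight components are linearly independent. Replace each basis vector $y_w+y_{w+1/e}+y_{w+2/e}+\cdots$ by
$$y_w+\lambda y_{w+1/e}+\lambda^2y_{w+2/e}+\cdots,$$
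and let $\mathfrak l\subset\mathfrak d\otimes K$ be the $K$-span of the new vectors.

This is a graded direct summand which specializes to $\mathfrak l_1$ at $\lambda=1$. After inverting $\lambda$, it is the image of $\mathfrak l_1$ under the automorphism $y_w\mapsto\lambda^{ew}y_w$. Hence it is a Lagrangian subalgebra. Both $\mathfrak l$ and $\mathfrak n=(\mathfrak d\otimes K)/\mathfrak l$ have homogeneous $K$-bases with weights in $[0,1]$.

Put $U=U(\mathfrak d)\otimes K$ and $M=U/U\mathfrak l$. This is a graded $U$-module coalgebra, with action $\rho_0$, coproduct $\nabla_0$, and grouplike generator $v_0$. By the Poincaré–Birkhoff–Witt theorem, $M\cong S\mathfrak n$ as a graded coalgebra.

### 3.3. The deformation complex

For $a\ge0$ and $b\ge1$, let $C_m^{a,b}$ be the space of $K$-linear maps $U^{\otimes a}\otimes M\to M^{\otimes b}$ which raise weight by $m$. As in [GS], there are two commuting differentials:

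- $d'$ is the bar differential computing $\operatorname{Ext}_U(M,M^{\otimes b})$;
- $d''$ is the Hochschild differential of the coalgebra $M$, where $U^{\otimes a}\otimes M$ is a bicomodule through the action map to $M$.

Let $C_m$ be the total complex, with differential $d'+(-1)^ad''$.

Let $\iota$ act on $C_m^{a,b}$ by reversing the order of the factors of $M^{\otimes b}$ and multiplying by $(-1)^{(b-1)(b-2)/2}$. Since $U$ and $M$ are cocommutative, $\iota$ commutes with both differentials. Let $E_m\subset C_m$ be the subcomplex on which $\iota=(-1)^m$.

**Lemma 3.2.** *We have*
$$H^p(E_m)=\bigoplus H^{p-b}(\mathfrak l,\Lambda^b\mathfrak n)_m ,$$
*summed over $b$ with $m+1\le b\le p$ and $b\equiv m+1\bmod 2$. The subscript $m$ denotes the part which raises weight by $m$.*

*Proof.* Restrict cochains to $U(\mathfrak l)^{\otimes a}\otimes v_0$. The bicomodule structure on this subspace is trivial, because $\mathfrak lv_0=0$. So restriction is a map of double complexes to $\operatorname{Hom}_K(U(\mathfrak l)^{\otimes a},M^{\otimes b})$. Here $d'$ computes $H^\bullet(\mathfrak l,M^{\otimes b})$, and $d''$ is induced by the cobar differential of $(M,v_0)$. By Shapiro's lemma, restriction is a quasi-isomorphism for $d'$.

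The primitive elements of $M$ form the $\mathfrak l$-module $\mathfrak n$. The $\mathfrak l$-equivariant inclusion of $\bigoplus_{b\ge1}\Lambda^b\mathfrak n$, with zero differential, into the cobar complex is a quasi-isomorphism ([Dr4], Proposition 2.2).

All modules involved have homogeneous $K$-bases, so both reductions hold in each weight. Hence
$$H^p(C_m)=\bigoplus_{b\ge1} H^{p-b}(\mathfrak l,\Lambda^b\mathfrak n)_m.$$

On $\Lambda^b\mathfrak n$, the involution $\iota$ acts by $(-1)^{(b-1)(b-2)/2+b(b-1)/2}=(-1)^{b-1}$. This gives the congruence on $b$.

Finally, $\Lambda^a\mathfrak l$ has a basis of weights $\ge0$, while all weights of $\Lambda^b\mathfrak n$ are $\le b$. A nonzero Chevalley–Eilenberg cochain therefore raises weight by at most $b$. So $b\ge m$, and the congruence forces $b\ge m+1$. ∎

In particular:

- $H^3(E_m)=0$ for $m\ge3$;
- $H^3(E_2)$ is contained in $(\Lambda^3\mathfrak n)^{\mathfrak l}$;
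- $H^2(E_m)=0$ for $m\ge2$.

### 3.4. The recursion

We construct an action $\rho=\sum h^m\rho_m$ and a coproduct $\nabla=\sum h^m\nabla_m$ which make $M[[h]]$ a module coalgebra over $D\otimes K$. We require $\rho_m\in E_m^{1,1}$ and $\nabla_m\in E_m^{0,2}$. Writing $xv=\rho(x,v)$, the axioms are the vanishing of
$$P=x(yv)-(xy)v,\qquad Q=\Delta(x)\nabla v-\nabla(xv),\qquad R=(1\otimes\nabla-\nabla\otimes1)\nabla v .$$

**Order one.** Put $\rho_1=0$ and
$$\nabla_1=-\tfrac12\,r_{\mathfrak d}\nabla_0 .$$
This map raises weight by $1$. Since $\mathfrak l$ is Lagrangian, $\Omega_{\mathfrak d}$ kills $v_0\otimes v_0$. Since $\Omega_{\mathfrak d}$ is invariant, it follows that
$$\Omega_{\mathfrak d}\nabla_0=0.\tag{3.3}$$
So $\nabla_1$ is skew, and $\nabla_1\in E_1^{0,2}$. Modulo $h^2$, $P$ vanishes because the product is even, $Q$ vanishes by (3.2), and $R$ vanishes because $r_{\mathfrak d}\in\mathfrak d\otimes\mathfrak d$.

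**Order $m\ge2$.** Suppose the terms of order less than $m$ have been chosen so that $P,Q,R$ vanish modulo $h^m$. Let $P_m,Q_m,R_m$ be their coefficients of $h^m$ when $\rho_m=\nabla_m=0$. The equations for the next terms are
$$d'\rho_m=-P_m,\qquad d''\rho_m+d'\nabla_m=-Q_m,\qquad d''\nabla_m=-R_m.\tag{3.4}$$

Expand in two ways each of $x(y(zv))$, $\nabla(x(yv))$, the twice iterated coproduct of $xv$, and the thrice iterated coproduct of $v$. Since $D$ is a bialgebra, we obtain respectively
$$d'P_m=0,\qquad d''P_m=d'Q_m,\qquad d''Q_m=d'R_m,\qquad d''R_m=0 .$$
So $\omega=(P_m,-Q_m,-R_m)$ is a 3-cocycle of $C_m$.

The structures on $D$ and on $M$ are invariant under changing $h$ to $-h$ and reversing the coproducts. This operation fixes $P$, reverses $Q$, and reverses $R$ with a change of sign. Hence $\omega\in E_m$. The system (3.4) has a solution in $E_m$ exactly when the class of $\omega$ in $H^3(E_m)$ is zero.

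For $m\ge3$ this group vanishes by Lemma 3.2.

For $m=2$, the class of $\omega$ is determined by the cobar class of $R_2(v_0)$, that is, by its antisymmetrization. This is a multiple of $\sum_{\rm cyc}(\nabla_1\otimes1)\nabla_1v_0$. By (3.3) we may replace $r_{\mathfrak d}$ in $\nabla_1$ by its skew part $\bar r$. The cyclic sum then equals
$$\tfrac14\big([\bar r^{12},\bar r^{13}]+[\bar r^{12},\bar r^{23}]+[\bar r^{13},\bar r^{23}]\big)\,v_0^{\otimes3}.$$
By the Yang–Baxter equation for $r_{\mathfrak d}$, the operator in parentheses is proportional to $[\Omega_{\mathfrak d}^{12},\Omega_{\mathfrak d}^{23}]$. It kills $v_0^{\otimes3}$ by (3.3).

So (3.4) is solvable at every order.

*Proof of Theorem 3.1.* Run the recursion and set $\lambda=1$. We obtain a $D$-module coalgebra $M_h$ which deforms $U(\mathfrak d)/U(\mathfrak d)\mathfrak l_1$. The unit of $D$ acts by an idempotent congruent to $1$ modulo $h$, hence by the identity.

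As $\mathfrak d=\mathfrak q\oplus\mathfrak l_1$, the map $H\to M_h$, $x\mapsto xv_0$, is bijective. Define $J\in H\otimes H$ by
$$\nabla v_0=J(v_0\otimes v_0).$$
Coassociativity of $\nabla$ is equation (3.1). Applying $1\otimes\varepsilon\otimes1$ to (3.1) shows that $(\varepsilon\otimes1)J$ and $(1\otimes\varepsilon)J$ are the same scalar, and we divide $J$ by it.

Modulo $h$ we have $q^pv_0=-(q^p\otimes1)(s)v_0$. Therefore $J=1+\frac h2s+O(h^2)$, and $J$ quantizes $s$.

Suppose two runs of the recursion first differ at order $m\ge2$. Their difference at that order is a 2-cocycle of $E_m$. By Lemma 3.2 it is the coboundary of some $\phi\in E_m^{0,1}$, and conjugation by $1\pm h^m\phi$ removes it. By induction, the two module coalgebras are isomorphic. The isomorphism sends $v_0$ to $av_0$ for some $a\in H$, and $a$ defines a gauge transformation between the two twists. ∎

**Remark.** The two reductions in Lemma 3.2 have standard explicit homotopies, written in terms of Poincaré–Birkhoff–Witt bases. A solution of (3.4) is obtained by applying these homotopies to $\omega$ finitely many times.

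### 3.5. Rational twists

The Yangian $Y(\mathfrak g)$ quantizes $\mathfrak g[t]$ with the cobracket defined by $\Omega/(u-v)$ [Dr2]. It is generated by $x\in\mathfrak g$ and by elements $\hat x$, linear in $x$, which deform $xt$. The elements $x$ are primitive, and
$$[x,\hat y]=\widehat{[x,y]},\qquad \Delta\hat x=\hat x\otimes1+1\otimes\hat x+\tfrac h2[x\otimes1,\Omega],$$
$$[\hat x,\widehat{[y,z]}]+[\hat y,\widehat{[z,x]}]+[\hat z,\widehat{[x,y]}]=h^2\,\Xi(x,y,z).\tag{3.5}$$
Here $\Xi$ is a $\mathfrak g$-equivariant map to the symmetrized cubic elements of $U(\mathfrak g)$. The remaining defining relation also contains $h$ only through $h^2$, and it is homogeneous when $\deg\hat x=\deg h=1$.

**Proposition 3.3.** *The closed subalgebra $H_\eta\subset Y(\mathfrak g)$ generated by $\mathfrak g_{\ge0}$ and the elements $\hat x$, $x\in\mathfrak g_1$, is a narrow Hopf subalgebra which quantizes $\mathfrak q_\eta$.*

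*Proof.* For $x\in\mathfrak g_j$, give $x$ weight $j$ and $\hat x$ weight $j-1$, and give $h$ weight $-1$. All relations and coproducts are then homogeneous. The involution $\theta$ which fixes the generators and sends $h$ to $-h$ reverses the coproduct, since $[x\otimes1,\Omega]$ is skew.

Let $x,z\in\mathfrak g_1$. The tensor $[x\otimes1,\Omega]$ has weight $1$, and all weights of $\mathfrak g$ are at most $1$. So it lies in $\mathfrak g_{\ge0}\otimes\mathfrak g_{\ge0}$, and $H_\eta$ is closed under $\Delta$.

Put $y=\eta$ in (3.5). Since $[x,z]=0$, we get
$$2[\hat x,\hat z]=h^2\,\Xi(x,\eta,z).$$
The cubic element on the right has weight $2$, so all its factors lie in $\mathfrak g_{\ge0}$. Also $[\mathfrak g_{\ge0},\mathfrak g_1]\subset\mathfrak g_1$. Hence the ordered monomials in the generators span $H_\eta$ topologically. They are independent modulo $h$, because $Y(\mathfrak g)/hY(\mathfrak g)=U(\mathfrak g[t])$. ∎

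**Corollary 3.4.** *For every r-matrix $\Omega/(u-v)+s$ of type (a), the recursion yields a twist $J\in H_\eta\otimes H_\eta$ of $Y(\mathfrak g)$ which quantizes $s$.*

*Proof.* The element $s$ is a classical twist of $\mathfrak g[t]$ lying in $\Lambda^2\mathfrak q_\eta$. So it is a classical twist of $\mathfrak q_\eta$, and Theorem 3.1 applies. ∎

For $\eta=0$ we have $H_\eta=U(\mathfrak g)[[h]]$, and the corollary recovers the existence theorem of [Dr3].

### 3.6. Trigonometric twists

Let $H$ be the Drinfeld–Jimbo quantization of the loop algebra $\mathfrak p$, with $\Delta e_i=e_i\otimes e^{h\alpha_i/2}+1\otimes e_i$. Let $H_+$ be the Hopf subalgebra generated by $\mathfrak h$ and the $e_i$.

The universal R-matrix $\mathcal R=1+hr_0+\cdots$ lies in the completion of $H_+\otimes H$ with respect to root height. Its term of height zero is $e^{h\Omega_{\mathfrak h}/2}$, and ([Dr1], §13)
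$$(\Delta\otimes1)\mathcal R=\mathcal R^{13}\mathcal R^{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12},\qquad\mathcal R\Delta=\Delta^{op}\mathcal R.\tag{3.6}$$

Extend $T$ linearly to $\mathfrak h$, by zero on $\Pi_1^\perp$. Then $T^*T\alpha=\alpha$ for $\alpha\in\Pi_1$. Together with $e_i\mapsto Te_i$, this defines a Hopf algebra endomorphism $T$ of $H_+$.

The operator $1-T$ is invertible on $\mathfrak h$. To see this, let $y=Ty$ be real. Comparing lengths gives $y=\sum_{\alpha\in\Pi_1}c_\alpha\alpha$, so $\sum c_\alpha(\alpha-T\alpha)=0$. The coefficients of this relation among the simple roots sum to zero. Up to a scalar, the only nontrivial relation has positive coefficients, so ours is trivial. Nilpotency of $T$ then gives $c_\alpha=0$ for all $\alpha$.

Put
$$\mathcal R_m=(T^m\otimes1)\mathcal R,\qquad d_m=\tfrac12\big(T^{m+1}(1-T)^{-1}\otimes1\big)\Omega_{\mathfrak h}.$$
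For $m\ge1$, only the finite-type diagram $\Pi_1$ contributes to $\mathcal R_m$, so $\mathcal R_m\in H\otimes H$. Choose $\ell$ such that $T^{\ell+1}e_i=0$ for all $i$. Then
$$\mathcal R_me^{hd_m}=e^{hd_{m-1}}\qquad(m>\ell).\tag{3.7}$$

**Proposition 3.5** (cf. [ESS]). *Let $J_T=\mathcal R_1\cdots\mathcal R_\ell\,e^{hd_\ell}$. Then*
$$J=J_T\,e^{h(s_0-d_0+d_0^{21})/2}$$
*is a twist of $H$ which quantizes (2.1).*

*Proof.* Write $A_m=\mathcal R_m^{12}$, $B_m=\mathcal R_m^{23}$ and $C_m=\mathcal R_m^{13}$. Let $G_a$ and $G_a'$ be the images of $(\Delta\otimes1)J_T$ and $(\Delta^{op}\otimes1)J_T$ under $T^a\otimes1\otimes1$. By (3.6),
$$G_a=C_{a+1}B_1\cdots C_{a+\ell}B_\ell\,e^{h(d^{13}_{a+\ell}+d_\ell^{23})},\qquad G'_a=B_1C_{a+1}\cdots B_\ell C_{a+\ell}\,e^{h(d^{13}_{a+\ell}+d_\ell^{23})}.$$

Let $a\ge1$. The last identity in (3.6) gives $A_aG_a=G_a'A_a$, and (3.7) gives $G_{a-1}=C_aG_a'$. Therefore $G_{a-1}A_a=C_aA_aG_a$. Using this $\ell$ times, we get
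$$(\Delta\otimes1)(J_T)J_T^{12}=C_1A_1\cdots C_\ell A_\ell\;G_\ell\,e^{hd_\ell^{12}}.\tag{3.8}$$

The terms of $\mathcal R_m$ have $\mathfrak h$-weights $(T^m\beta,-\beta)$. So $\mathcal R_m$ commutes with $y\otimes1+1\otimes T^{*m}y$ for all $y\in\mathfrak h$. Since $d_{\ell+m}=(1\otimes T^{*m})d_\ell$, the element $B_m$ commutes with
$$Z_m=e^{h(d_\ell^{12}+d^{13}_{\ell+m})}.$$
By (3.7), $C_{\ell+m}B_mZ_m=Z_{m-1}B_m$. Applying this for $m=\ell,\dots,1$ gives $G_\ell e^{hd_\ell^{12}}=Z_0J_T^{23}$.

On the other hand, $C_1A_1\cdots C_\ell A_\ell Z_0=(1\otimes\Delta)J_T$. Thus (3.8) is equation (3.1) for $J_T$. The counit conditions follow from those for $\mathcal R$.

The coefficient of $h$ in $J_T$ is $d_0+\sum_{m\ge1}\sum_\beta T^me_\beta\otimes f_\beta$. For $\alpha\in\Pi_1$ we have
$$T(1-T)^{-1}(\alpha-T\alpha)=T\alpha,\qquad T^*(1-T^*)^{-1}(\alpha-T\alpha)=-\alpha.$$
So $d_0-d_0^{21}$ satisfies (2.2). Hence $s_0-d_0+d_0^{21}\in\Lambda^2\mathfrak h'$, where $\mathfrak h'$ is the orthogonal complement of all $\alpha-T\alpha$.

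The elements of $\mathfrak h'$ remain primitive in $H^{J_T}$, because their coproducts commute with $J_T$. The exponential factor in $J$ is therefore a twist of $H^{J_T}$. So $J$ is a twist of $H$, and it quantizes (2.1). ∎

## 4. Quantization with several punctures

### 4.1. Admissible modules

Let $r$ be of type (a) or (b). Let $H$ be the Yangian or the quantum loop algebra, and let $J$ be given by Corollary 3.4 or Proposition 3.5. Then $H^J$ quantizes $\mathfrak p$ with the cobracket
$$\delta(a)=[a(u)\otimes1+1\otimes a(v),\,r(u,v)].\tag{4.1}$$

The Lie algebra $\mathfrak p$ is perfect, and it is a module over $\mathbb C[t]$ or $\mathbb C[x^{\pm c}]$. Since $r$ is regular at $(z_i,z_j)$, the $z_i$ define distinct maximal ideals of this ring. Let $I$ be their product. Taylor expansion gives
$$\mathfrak p/I^m\mathfrak p=\bigoplus_i\mathfrak g[u]/u^m.$$

**Definition.** An $H$-module $W$ is *admissible* if it is free of finite rank over $\mathbb C[[h]]$ and $I\mathfrak p$ kills every composition factor of $W/hW$.

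As $[I^a\mathfrak p,I^b\mathfrak p]=I^{a+b}\mathfrak p$, some $I^m\mathfrak p$ then kills $W/hW$.

Admissible modules are closed under direct sums, and under tensor products and duals for $H^J$. They are also closed under torsion-free subquotients. This is because two lattices in the same $H[h^{-1}]$-module have the same composition factors modulo $h$.

**Lemma 4.1.** *There is a nontrivial irreducible $\mathfrak g$-module $V_0$ with the following property. For all $i$ and $m$, some admissible module has a reduction modulo $h$ with subquotient $V_0[u]/u^m$, on which $a\in\mathfrak p$ acts by $a(z_i+u)$.*

*Proof.* We first find a module $V$, free of finite rank, whose reduction has exactly one nontrivial composition factor, an evaluation module $V_0$.

For the Yangian, take Drinfeld's module $\mathfrak g\oplus\mathbb C$, on which the $\hat x$ act by multiples of $h$ [Dr2].

For a quantum loop algebra, twisted or not, take the smallest level-zero fundamental module, with the lattice spanned by its global basis [K]. For classical $\mathfrak g$ its rank is the dimension of the vector representation. For $G_2,F_4,E_6,E_7,E_8$ it is $7,26,27,56,249$. In each case the rank is less than twice the least dimension of a nontrivial $\mathfrak g$-module. Irreducible finite-dimensional $\mathfrak p$-modules are tensor products of evaluation modules, so $V$ has the required property.

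The algebra $H$ has shift automorphisms $\alpha_w$, which deform $a(u)\mapsto a(u+w)$. They are given by $\hat x\mapsto\hat x+wx$ for the Yangian, and by $e_i\mapsto e^we_i$, $f_i\mapsto e^{-w}f_i$ for the loop algebra. After a shift, we may assume that the evaluation point of $V_0$ is $0$. Now let $H$ act on $V[u]/u^m$ through $\alpha_{z_i+u}$. ∎

### 4.2. The algebra of matrix coefficients

Let $F^0\subset\operatorname{Hom}(H,\mathbb C[[h]])$ be the span of the matrix coefficients of admissible modules. Let $F_{\mathbf z}$ be its $h$-adic completion. Give it the coproduct dual to the product of $H$, and the product opposite to the dual of the coproduct of $H^J$.

Let $G$ be the simply connected group of $\mathfrak g$.

**Proposition 4.2.** *$F_{\mathbf z}$ is a topologically free Hopf algebra. It quantizes the quotient of $G[[u]]^n$ by a finite central subgroup. The cotangent Lie bialgebra of this Poisson group is $\mathfrak g(r)_{\mathbf z}$.*

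*Proof.* Suppose that $\phi$ is a functional on $H$ with $h\phi\in F^0$. The module spanned by the translates of $h\phi$ is a torsion-free quotient of a submodule of an admissible module, so it is admissible. It is isomorphic to the module spanned by the translates of $\phi$, and $\phi$ is a matrix coefficient of that module. Thus $\phi\in F^0$.

It follows that $F^0/hF^0$ embeds in $U(\mathfrak p)^*$. By the closure properties in Section 4.1, $F_{\mathbf z}$ is a topologically free Hopf algebra.

Finite-dimensional representations of the perfect Lie algebra $\mathfrak p/I^m\mathfrak p$ integrate to algebraic representations of $G[[u]]^n$. So $F_{\mathbf z}/hF_{\mathbf z}$ is a Hopf subalgebra of $\mathbb C[G[[u]]^n]$. It is therefore the algebra of functions on a quotient by a closed normal subgroup $Z$. By Lemma 4.1, $Z$ acts trivially on all the modules $V_0[u]/u^m$. So $Z$ lies in the center of $G^n$.

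The cotangent space at the identity thus has as a basis the coefficients of the series $\tau_i(u):a\mapsto a(z_i+u)$. Its cobracket is dual to the bracket of $\mathfrak p$. Its bracket is dual to $-\delta$, because we took the opposite product. By (4.1), these operations are given by (1). ∎

### 4.3. Proof of Theorem A

By Section 2.1, we may assume that $r$ has one of the forms in Proposition 2.1.

In cases (a) and (b), let $\mathfrak m$ be the kernel of the counit $F_{\mathbf z}\to\mathbb C$ modulo $h$. Let $U_{\mathbf z}$ be the $h$-adic completion of $\sum_jh^{-j}\mathfrak m^j$. By the quantum duality principle ([Dr1], §7; [G]), this is a QUE algebra which quantizes the cotangent Lie bialgebra. By Proposition 4.2, that Lie bialgebra is $\mathfrak g(r)_{\mathbf z}$.

A module admissible for a subset of the points is admissible for $\mathbf z$. So we have Hopf algebra maps $U_{z_i}\to U_{(z_i,z_j)}\to U_{\mathbf z}$, which reduce modulo $h$ to the inclusions of enveloping algebras. By the Poincaré–Birkhoff–Witt theorem, the multiplication maps
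$$\bigotimes_iU_{z_i}\to U_{\mathbf z},\qquad U_{z_i}\otimes U_{z_j}\to U_{(z_i,z_j)}$$
are bijective modulo $h$ for every ordering of the factors. Hence they are bijective, and $U_{\mathbf z}$ is locally factored.

In case (c), the factored R-matrix algebra of Belavin's R-matrix quantizes $\mathfrak{gl}_N(r)_{\mathbf z}$ ([EK3], Sections 3.6 and 3.8). Setting its $n$ quantum determinants equal to $1$ gives a factored quantization of $\mathfrak{sl}_N(r)_{\mathbf z}$ [EK4]. No associator enters that construction. ∎
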